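\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, allcolors=black}
\numberwithin{equation}{section}

\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cth}{cth}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\bk}{\bm{k}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bbw}{\underline{\bm{w}}}
\newcommand{\bby}{\underline{\bm{y}}}
\newcommand{\bbz}{\underline{\bm{z}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\large Baxter operators in Ruijsenaars hyperbolic system:\\[4pt]
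commutativity by interpolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Belousov, Derkachov, Kharchev and Khoroshkin that the Baxter $Q$-operators of the hyperbolic Ruijsenaars system commute, for all complex periods and couplings allowed in that theorem. When the coupling is an integer multiple of a period, the statement reduces to a symmetry of a polynomial. The general case follows because a bounded analytic function in a half plane is determined by its values at the integers.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ruijsenaars system}
The hyperbolic Ruijsenaars system \cite{R1} is an integrable model of $n$ relativistic quantum particles on a line. It depends on two periods $\om_1,\om_2$ and a coupling constant $g$. As in \cite{BDKK}, whose notation we keep, these are complex numbers with
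\begin{equation}\label{cond}
\Re\om_1>0,\quad \Re\om_2>0,\quad 0<\Re g<\Re(\om_1+\om_2),\quad
\nu_g:=\Re\frac{g}{\om_1\om_2}>0 .
\end{equation}
Put $g^*=\om_1+\om_2-g$. The {\bf kernel function} and the {\bf measure function} of the model are
\begin{equation}\label{Kmu}
K(y)=S_2^{-1}\Bigl(\frac{g^*}{2}+\imath y\Bigr)S_2^{-1}\Bigl(\frac{g^*}{2}-\imath y\Bigr),
\qquad \mu(y)=\frac{S_2(\imath y)}{S_2(\imath y+g)},
\end{equation}
where $S_2$ is the double sine function, recalled in Appendix \ref{AppA}. For a tuple $\by_n=(y_1,\dots,y_n)$ we write
\[
\bby_n=\sum_{i=1}^n y_i,\qquad \|\by_n\|=\sum_{i=1}^n|y_i|,\qquad
\mu(\by_n)=\prod_{i\ne j}\mu(y_i-y_j).
\]

\subsection{Baxter $Q$-operators}
The Baxter operator $Q_n(\la)$ acts on functions on $\R^n$ by
\[
\bigl(Q_n(\la)f\bigr)(\bz_n)=\int_{\R^n}Q(\bz_n,\by_n;\la)f(\by_n)\,d\by_n,
\]
where
\[
Q(\bz_n,\by_n;\la)=e^{2\pi\imath\la(\bbz_n-\bby_n)}\,\mu(\by_n)\prod_{i,j=1}^nK(z_i-y_j).
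\]
The kernel of the product $Q_n(\la)Q_n(\rho)$ is
\begin{equation}\label{prod}
Q_n(\bz_n,\bw_n;\la,\rho)=\int_{\R^n}Q(\bz_n,\by_n;\la)\,Q(\by_n,\bw_n;\rho)\,d\by_n,
\qquad \bz_n,\bw_n\in\R^n.
\end{equation}
Our aim is a new proof of the main result of \cite{BDKK}.

\begin{theorem}\label{main}
Assume \eqref{cond}. In the strip $|\Im(\la-\rho)|<\nu_g$ the integral \eqref{prod} converges absolutely, is analytic in $\la,\rho$, and satisfies
\begin{equation}\label{sym}
Q_n(\bz_n,\bw_n;\la,\rho)=Q_n(\bz_n,\bw_n;\rho,\la).
\end{equation}
Consequently, in this strip
\[
Q_n(\la)\,Q_n(\rho)f=Q_n(\rho)\,Q_n(\la)f
\]
for all measurable $f$ such that $|f(\bw_n)|\le Ce^{-\gamma\|\bw_n\|}$ with some
$\gamma>\pi\nu_g(3n-2)+2\pi\max(|\Im\la|,|\Im\rho|)$.
\end{theorem}

The proof in \cite{BDKK} expands \eqref{prod} into a series of residues. It requires estimates on contours that pass between the poles of $S_2$, a combinatorial cancellation of multiple poles, and a transformation of multiple hypergeometric sums. The case of two particles with real parameters also follows from the work of M.~Halln\"as and S.~Ruijsenaars \cite{HR}.

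Later E.~Rains and H.~Rosengren \cite{RR} gave two proofs of an elliptic analog of \eqref{sym}. One rests on the theory of elliptic Macdonald polynomials, the other on Rains' transformation of elliptic hypergeometric integrals of type $A$. To obtain Theorem \ref{main} in that way one must in addition justify the passage from the elliptic integrals to the hyperbolic ones.

The proof given in Section \ref{SecComm} uses none of these tools. Its only input about $S_2$ consists of the standard formulas \eqref{S2int} and \eqref{S2eq}. We first treat the couplings $g=m\om_1$, $m=1,2,\dots$, for which the integrand is elementary. Then we make $m$ complex, {\it keeping $g$ and $\om_2$ fixed and varying the period $\om_1=g/m$}. With this choice the whole half plane $\Re m>0$ lies in the domain \eqref{cond}, and the integral grows there slowly enough to be determined by its values at the integers.

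Interpolation from integer couplings is the device by which A.~Selberg evaluated his integral \cite{S}; see \cite{FW} for its history and its relation to Carlson's theorem. For the wave functions of the Ruijsenaars system, discrete couplings at which they become elementary were studied by M.~Halln\"as \cite{H}.

\subsection{Polynomial identity}
The algebraic content of Theorem \ref{main} is the following. Fix a positive integer $m$ and an indeterminate $q^{1/2}$. Let $\bu=(u_1,\dots,u_{2n})$ and $\bv=(v_1,\dots,v_n)$, and set
\begin{align}
\Delta(\bv)&=\prod_{1\le i<j\le n}\ \prod_{k=0}^{m-1}\Bigl(\frac{v_i}{v_j}+\frac{v_j}{v_i}-q^k-q^{-k}\Bigr),\label{Delta}\\
\Pi(\bu,\bv)&=\prod_{a=1}^{2n}\prod_{i=1}^n\prod_{\kappa}\frac{1}{1-q^\kappa u_av_i}.\label{Pi}
\end{align}
Throughout the paper $\kappa$ runs over the $m$ numbers $\frac{1-m}{2},\frac{3-m}{2},\dots,\frac{m-1}{2}$. Expand $\Pi$ as a power series, and for an integer $N\ge0$ let
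\[
G_N(\bu)=\text{the coefficient of }(v_1\cdots v_n)^N\text{ in }\Delta(\bv)\,\Pi(\bu,\bv).
\]
This is a symmetric polynomial in $\bu$, homogeneous of degree $nN$, whose coefficients are Laurent polynomials in $q^{1/2}$. Write $\bu^{-1}=(u_1^{-1},\dots,u_{2n}^{-1})$.

\begin{theorem}\label{poly}
For every $N\ge 0$ we have $G_N(\bu)=(u_1\cdots u_{2n})^N\,G_N(\bu^{-1})$.
\end{theorem}

This statement is not new. By the Cauchy identity and the orthogonality relations \cite[Chapter VI, \S\S4, 9]{M}, $G_N$ is proportional to the Macdonald polynomial $P_{(N^n)}(\bu;q,q^m)$; for such coefficient formulas see \cite{L,C}. Theorem \ref{poly} reflects the fact that the $n\times N$ rectangle is its own complement in the $2n\times N$ rectangle. The same two facts about Macdonald polynomials are the starting point of the first proof in \cite{RR}. We do not assume any of this, and prove Theorem \ref{poly} directly in Section \ref{SecPoly}.

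\section{Commutativity of Baxter operators}\label{SecComm}

We start with the same reformulation as in \cite{BDKK}. For $\bz_{2n}\in\R^{2n}$ put
\begin{equation}\label{F}
F(\bz_{2n};\la)=\int_{\R^n}e^{2\pi\imath\la\bby_n}\,\mu(\by_n)\prod_{a=1}^{2n}\prod_{i=1}^nK(y_i-z_a)\,d\by_n .
\end{equation}
Let $\Omega\subset\C^4$ be the open set of all $(\om_1,\om_2,g,\la)$ satisfying \eqref{cond} and $|\Im\la|<\nu_g$. By Proposition \ref{propB1} in Appendix \ref{AppB}, the integral \eqref{F} converges absolutely, is analytic on $\Omega$ and is continuous in $\bz_{2n}$. Since $K$ is even,
\begin{equation}\label{QF}
Q_n(\bz_n,\bw_n;\la,\rho)=e^{2\pi\imath(\la\bbz_n-\rho\bbw_n)}\,\mu(\bw_n)\,F(\bz_n,\bw_n;\rho-\la).
\end{equation}
This gives the convergence and analyticity claimed in Theorem \ref{main}. The substitution $\by_n\to-\by_n$ shows that $F(\bz_{2n};-\la)=F(-\bz_{2n};\la)$. Therefore \eqref{sym} follows once we know that
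\begin{equation}\label{W}
W:=F(\bz_{2n};\la)-e^{2\pi\imath\la\bbz_{2n}}F(-\bz_{2n};\la)
\end{equation}
vanishes on $\Omega$. We show this in three steps.
\begin{enumerate}
\item For $g=m\om_1$ the integral is a finite sum of products of one-dimensional integrals, and $W=0$ by Theorem \ref{poly}.
\item Interpolation in $m$ gives $W=0$ on an open set of real parameters.
\item Analytic continuation gives $W=0$ on $\Omega$.
\end{enumerate}
In the first two steps we fix $\bz_{2n}$ and real numbers $g,\om_2,\la$ with
\begin{equation}\label{small}
0<g<\om_2/n,
\end{equation}
and write $W(m)$ for the value of $W$ at $\om_1=g/m$.

\subsection{Integer couplings}

\begin{lemma}\label{lemInt}
$W(m)=0$ for every positive integer $m$.
\end{lemma}

\noindent{\bf Proof}. By continuity we may assume that $\la\ne0$ and that the $z_a$ are distinct. Put
\[
q^{1/2}=e^{\pi\imath\om_1/\om_2},\qquad u_a=e^{-2\pi z_a/\om_2},\qquad v_i=e^{2\pi y_i/\om_2},\qquad U=u_1\cdots u_{2n}.
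\]
For $g=m\om_1$ the relations \eqref{S2eq} give
\[
K(y)=\prod_\kappa\frac{1}{2\ch\frac{\pi}{\om_2}(y+\imath\kappa\om_1)},\qquad
\mu(y)=\prod_{k=0}^{m-1}2\sin\frac{\pi}{\om_2}(\imath y+k\om_1).
\]
In the new variables this means
\[
K(y_i-z_a)=\frac{(u_av_i)^{m/2}}{\prod_\kappa(1+q^\kappa u_av_i)},\qquad
\mu(\by_n)=\Delta(\bv)=\sum_{\bk}d_{\bk}\,v_1^{k_1}\cdots v_n^{k_n}.
\]
The last sum is the expansion of \eqref{Delta} into monomials. In each of its terms $|k_i|\le m(n-1)$ and $k_1+\dots+k_n=0$.

Denote the $2mn$ numbers $q^\kappa u_a$ by $x_r$. By \eqref{small} they are distinct and satisfy $|\arg x_r|<\pi/n$. Using principal values of the powers, define the coefficients $c_r$ and the function $h_s$ by
\[
\prod_r\frac1{1-x_rv}=\sum_r\frac{c_r}{1-x_rv},\qquad h_s=\sum_rc_r\,x_r^s\quad(s\in\C).
\]
Thus $\prod_r(1-x_rv)^{-1}=\sum_{j\ge0}h_jv^j$. Moreover,
\begin{equation}\label{mellin}
\int_0^\infty\frac{v^{\sigma-1}\,dv}{\prod_r(1+x_rv)}=\frac{\pi}{\sin\pi\sigma}\,h_{-\sigma},
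\qquad 0<\Re\sigma<2mn,\quad\sigma\notin\mathbb Z .
\end{equation}
Indeed, for $0<\Re\sigma<1$ this is Euler's integral applied to each partial fraction, and both sides continue analytically in $\sigma$.

Now let $s=-\imath\la\om_2-mn$. The term of \eqref{F} that corresponds to $\bk$ is a product of $n$ integrals \eqref{mellin} with $\sigma=k_i-s$, and $0<\Re(k_i-s)<2mn$. The signs $(-1)^{k_i}$ coming from the sines multiply to $1$. Hence
\begin{equation}\label{FH}
F(\bz_{2n};\la)=\Bigl(\frac{-\om_2}{2\sin\pi s}\Bigr)^{n}U^{mn/2}H_s(\bu),\qquad
H_s(\bu):=\sum_{\bk}d_{\bk}\prod_{i=1}^nh_{s-k_i}.
\end{equation}
The change $\bz_{2n}\to-\bz_{2n}$ replaces $\bu$ by $\bu^{-1}$, and $e^{2\pi\imath\la\bbz_{2n}}=U^{s+mn}$. So $W(m)$ is a multiple of
\begin{equation}\label{Hdiff}
H_s(\bu)-U^sH_s(\bu^{-1}).
\end{equation}

Consider \eqref{Hdiff} as a function of $s\in\C$. It is a finite sum $\sum_jC_je^{s\xi_j}$ with distinct exponents $\xi_j$. Since $|\arg x_r|<\pi/n$ and $U>0$, we have $|\Im\xi_j|<\pi$, so the numbers $e^{\xi_j}$ are distinct too. For integers $N\ge m(n-1)$ we have $H_N=G_N$ by the definition of $G_N$. Theorem \ref{poly} therefore gives $\sum_jC_j(e^{\xi_j})^N=0$ for all large $N$. By the Vandermonde determinant all $C_j$ vanish, and \eqref{Hdiff} is zero for every $s$. \hfill$\Box$

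\subsection{Interpolation in the period}

\begin{lemma}\label{lemReal}
$W(m)=0$ for every real $m>1$.
\end{lemma}

\noindent{\bf Proof}. For complex $m$ with $\Re m>0$ the period $\om_1=g/m$ has positive real part, and $\nu_g=\Re m/\om_2>0$. Thus $(\om_1,\om_2,g,\la)\in\Omega$, and $W(m)$ is analytic in this half plane. By Propositions \ref{propB1} and \ref{propB2} there are real constants $M$ and $c$ such that
\[
|W(m)|\le Me^{c\Re m},\qquad \Re m\ge1 .
\]
Hence $\phi(\zeta)=e^{-c(\zeta+1)}W(\zeta+1)$ is analytic and bounded by $M$ for $\Re\zeta>0$. By Lemma \ref{lemInt} it vanishes at $\zeta=1,2,\dots$. Applying the Schwarz lemma for the half plane $k$ times we get
\[
|\phi(\zeta)|\le M\prod_{j=1}^k\Bigl|\frac{\zeta-j}{\zeta+j}\Bigr| .
\]
For $\zeta>0$ the product tends to zero as $k\to\infty$, because $\sum1/j$ diverges. \hfill$\Box$

\subsection{Analytic continuation}

The set $\Omega$ is connected. Indeed, for fixed periods in the right half plane the admissible pairs $(g,\la)$ form a convex set. This set contains the point $\bigl(\frac{\om_1+\om_2}2,0\bigr)$, which depends continuously on the periods.

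By Lemma \ref{lemReal} the analytic function $W$ vanishes for
\[
0<\om_1<g<\om_2/n,\qquad\la\in\R .
\]
These points form a nonempty open subset of $\R^4$ contained in $\Omega$. Hence $W=0$ on $\Omega$, and \eqref{sym} is proved.

Finally, for fixed $\bz_n$ the bounds \eqref{integrand} and \eqref{mubound} give
\[
\int_{\R^n}\bigl|Q(\bz_n,\by_n;\la)\,Q(\by_n,\bw_n;\rho)\bigr|\,d\by_n
\le C\,e^{(\pi\nu_g(3n-2)+2\pi|\Im\rho|)\|\bw_n\|},
\]
and likewise with $\la$ and $\rho$ exchanged. By Fubini's theorem, on the functions $f$ specified in Theorem \ref{main} both products of operators are given by their kernels, which coincide. This proves Theorem \ref{main}. \hfill$\Box$

\section{Proof of polynomial identity}\label{SecPoly}

We show that the two sides of the identity satisfy the same difference equation, and then compare leading terms. The computations are standard in Macdonald theory \cite[Chapter VI, \S\S3, 9]{M}; for the kernel identity \eqref{kernel} see \cite{MN,KNS}.

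Put $t=q^m$ and $[n]=1+t+\dots+t^{n-1}$. Let $T_{u_a}$ be the substitution $u_a\mapsto qu_a$, and
\[
D_{\bu}=\sum_{a=1}^{2n}A_a(\bu)\,T_{u_a},\qquad A_a(\bu)=\prod_{b\ne a}\frac{tu_a-u_b}{u_a-u_b}.
\]
The operator $D_{\bv}$ and its coefficients $A_i(\bv)$ are defined in the same way for the $n$ variables $\bv$.

\begin{lemma}\label{lemEig}
$D_{\bu}G_N=E\,G_N$, where $E=[n]\,(1+t^nq^N)$.
\end{lemma}

\noindent{\bf Proof}. Let $p=q^{(1-m)/2}$. From \eqref{Pi} we read off
\[
\frac{T_{u_a}\Pi}{\Pi}=\prod_{i=1}^n\frac{1-pu_av_i}{1-tpu_av_i},\qquad
\frac{T_{v_i}\Pi}{\Pi}=\prod_{a=1}^{2n}\frac{1-pu_av_i}{1-tpu_av_i}.
\]
Consider the rational function
\[
R(\zeta)=\prod_{a=1}^{2n}\frac{t\zeta-u_a}{\zeta-u_a}\ \prod_{i=1}^n\frac{1-p\zeta v_i}{1-tp\zeta v_i}.
\]
The residues of $R(\zeta)/\zeta$ at $\zeta=u_a$ and at $\zeta=(tpv_i)^{-1}$ are, respectively,
\[
(t-1)A_a(\bu)\frac{T_{u_a}\Pi}{\Pi}\qquad\text{and}\qquad-(t-1)\,t^nA_i(\bv)\frac{T_{v_i}\Pi}{\Pi}.
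\]
All these residues add up to $R(\infty)-R(0)=t^n-1$. Therefore
\begin{equation}\label{kernel}
D_{\bu}\Pi=\bigl(t^nD_{\bv}+[n]\bigr)\Pi .
\end{equation}
The same argument for $\prod_i(t\zeta-v_i)/(\zeta-v_i)$ gives $\sum_iA_i(\bv)=[n]$.

The coefficients of both operators are homogeneous of degree zero. So \eqref{kernel} also holds for the polynomial $P$ which is the homogeneous component of $\Pi$ of degree $nN$ in $\bu$. Only this component contributes to $G_N$.

Next, $\Delta(\bv)$ is a constant multiple of $\prod_{i<j}\delta(v_i/v_j)$, where
\[
\delta(x)=\prod_{k=0}^{m-1}(1-q^kx)(1-q^k/x),\qquad
\frac{1-tx}{1-x}\,\delta(x)=\frac{t-qx}{1-qx}\,\delta(qx).
\]
The last relation gives $A_i(\bv)\Delta=T_{v_i}\bigl(A_i(\bv^{-1})\Delta\bigr)$, whence
\[
\Delta\,D_{\bv}P=\sum_{i=1}^nT_{v_i}\bigl(A_i(\bv^{-1})\,\Delta\,P\bigr).
\]
Each $A_i(\bv^{-1})\Delta$ is a Laurent polynomial, since $\Delta$ is divisible by all $v_i-v_j$. The shift $T_{v_i}$ multiplies the coefficient of $(v_1\cdots v_n)^N$ by $q^N$, and $\sum_iA_i(\bv^{-1})=[n]$. Thus the coefficient of $(v_1\cdots v_n)^N$ in $\Delta\,D_{\bv}P$ equals $q^N[n]\,G_N$. It remains to multiply \eqref{kernel}, written for $P$, by $\Delta$ and to take this coefficient. \hfill$\Box$

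\medskip
\noindent{\bf Proof} of Theorem \ref{poly}. Both $\Delta$ and $\Pi$ are invariant under $q^{1/2}\mapsto q^{-1/2}$, and hence so is $G_N$. Make this substitution together with $\bu\mapsto\bu^{-1}$ in Lemma \ref{lemEig}. Then $A_a(\bu)$ turns into $t^{1-2n}A_a(\bu)$, and $E$ turns into $t^{1-2n}q^{-N}E$. We obtain
\[
D_{\bu}\bigl(G_N(\bu^{-1})\bigr)=q^{-N}E\,G_N(\bu^{-1}).
\]
It follows that the symmetric Laurent polynomial
\[
f(\bu)=G_N(\bu)-(u_1\cdots u_{2n})^NG_N(\bu^{-1})
\]
satisfies $D_{\bu}f=Ef$.

Suppose $f\neq0$, and let $u_1^{\alpha_1}\cdots u_{2n}^{\alpha_{2n}}$ be its leading monomial in the lexicographic order. By symmetry $\alpha_1\ge\dots\ge\alpha_{2n}$. Multiply the equation $D_{\bu}f=Ef$ by $\prod_{a<b}(u_a-u_b)$ and compare the leading coefficients:
\[
\sum_{a=1}^{2n}q^{\alpha_a+m(2n-a)}=E=\sum_{a=1}^{n}q^{N+m(2n-a)}+\sum_{a=n+1}^{2n}q^{m(2n-a)}.
\]
On each side the exponents strictly decrease with $a$, and $q$ is an indeterminate. So the leading monomial is $(u_1\cdots u_n)^N$. But its coefficient in $f$ is the difference of the coefficients of $(u_1\cdots u_n)^N$ and $(u_{n+1}\cdots u_{2n})^N$ in the symmetric polynomial $G_N$, which is zero. This contradiction shows that $f=0$. \hfill$\Box$

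\section*{Appendix}
\appendix

\section{Double sine function}\label{AppA}

Let $\Re\om_1,\Re\om_2>0$. In the strip $0<\Re z<\Re(\om_1+\om_2)$ the double sine function is given by
\begin{equation}\label{S2int}
\ln S_2(z)=\int_0^\infty\frac{d\tau}{2\tau}\left(\frac{\sh\bigl((2z-\om_1-\om_2)\tau\bigr)}{\sh(\om_1\tau)\sh(\om_2\tau)}-\frac{2z-\om_1-\om_2}{\om_1\om_2\tau}\right).
\end{equation}
It extends to a meromorphic function of $z$ which satisfies
\begin{equation}\label{S2eq}
\begin{gathered}
\frac{S_2(z)}{S_2(z+\om_1)}=2\sin\frac{\pi z}{\om_2},\qquad
\frac{S_2(z)}{S_2(z+\om_2)}=2\sin\frac{\pi z}{\om_1},\\[4pt]
S_2(z)\,S_2(\om_1+\om_2-z)=1,
\end{gathered}
\end{equation}
see \cite{R2,KK}. In particular, $S_2(\imath y)S_2(-\imath y)=4\sh\frac{\pi y}{\om_1}\sh\frac{\pi y}{\om_2}$.

For $|\Re b|<\Re(\om_1+\om_2)$ let $K_b$ denote the function $K$ from \eqref{Kmu} with $g$ replaced by $b$. Then
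\begin{equation}\label{KmuKb}
K(y)=K_g(y),\qquad \mu(y)\mu(-y)=4\sh\frac{\pi y}{\om_1}\,\sh\frac{\pi y}{\om_2}\;K_{g^*-g}(y),
\end{equation}
and under \eqref{cond} both $b=g$ and $b=g^*-g$ are admissible. Formula \eqref{S2int}, combined with $\int_0^\infty(1-\cos2y\tau)\,\tau^{-2}d\tau=\pi|y|$, gives for real $y$
\begin{equation}\label{lnK}
\ln K_b(y)=-\frac{\pi b\,|y|}{\om_1\om_2}+\int_0^\infty\vf_b(\tau)\cos(2y\tau)\,d\tau,
\end{equation}
where
\[
\vf_b(\tau)=\frac{\sh(b\tau)}{\tau\sh(\om_1\tau)\sh(\om_2\tau)}-\frac{b}{\om_1\om_2\tau^2}.
\]
The function $\vf_b$ is regular at $\tau=0$ and is $O\bigl((1+\tau)^{-2}\bigr)$ on $[0,\infty)$, locally uniformly in $\om_1,\om_2,b$. Hence $K_b(y)$ is analytic in these parameters and continuous in $y$.

\section{Bounds for integrals}\label{AppB}

All our estimates are expressed through the quantity
\[
B=\int_0^\infty\Bigl(\bigl|\Re\vf_g(\tau)\bigr|+\bigl|\Re\vf_{g^*-g}(\tau)\bigr|\Bigr)d\tau ,
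\]
which is locally bounded on the domain \eqref{cond}.

\begin{proposition}\label{propB1}
The integral \eqref{F} converges absolutely on $\Omega$, is analytic there, and is continuous in $\bz_{2n}$. It satisfies
\[
|F(\bz_{2n};\la)|\le\frac{2^{n^2}\exp\bigl(3n^2B+\pi n\nu_g\|\bz_{2n}\|\bigr)}{\pi^n\,(\nu_g-|\Im\la|)^n}.
\]
\end{proposition}

\noindent{\bf Proof}. From \eqref{KmuKb}, \eqref{lnK} and $|\sh w|\le e^{|\Re w|}$ we get, for real $y$,
\[
|K(y)|\le e^{B-\pi\nu_g|y|},\qquad|\mu(y)\mu(-y)|\le4e^{B+2\pi\nu_g|y|}.
\]
As in \cite{BDKK}, we now apply the triangle inequality. Since $\sum_{i<j}|y_i-y_j|\le(n-1)\|\by_n\|$,
\begin{equation}\label{mubound}
|\mu(\by_n)|\le2^{n^2}\exp\bigl(n^2B+2\pi\nu_g(n-1)\|\by_n\|\bigr).
\end{equation}
Also $\sum_{a,i}|y_i-z_a|\ge2n\|\by_n\|-n\|\bz_{2n}\|$. So the absolute value of the integrand in \eqref{F} is at most
\begin{equation}\label{integrand}
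2^{n^2}\exp\Bigl(3n^2B+\pi n\nu_g\|\bz_{2n}\|-2\pi\bigl(\nu_g-|\Im\la|\bigr)\|\by_n\|\Bigr).
\end{equation}
This majorant is integrable, locally uniformly in all parameters, and the assertions follow. \hfill$\Box$

\begin{proposition}\label{propB2}
Fix real numbers $0<g<\om_2$ and let $\om_1=g/m$. There is a constant $C$ such that $B\le C\Re m$ for all complex $m$ with $\Re m\ge1$.
\end{proposition}

\noindent{\bf Proof}. For $\epsilon\in\{0,1\}$ and $\Re w>0$ we have
\begin{equation}\label{elem}
\Bigl|\frac{\ch(\epsilon w)}{\sh w}-\frac1w\Bigr|\le C_0\,\frac{|w|^2}{\Re w}
\end{equation}
with an absolute constant $C_0$. Indeed, for $|w|\le1$ the left side is $O(|w|)$, and $|w|\le|w|^2/\Re w$. For $|w|\ge1$ it is at most
\[
\cth(\Re w)+1\le2+\frac1{\Re w}\le\frac{3|w|^2}{\Re w}.
\]

Both values $b=g$ and $b=g^*-g$ have the form $b=\beta+\epsilon\om_1$, where $(\beta,\epsilon)$ is $(g,0)$ or $(\om_2-2g,1)$. In either case $\beta$ is real, does not depend on $m$, and $|\beta|<\om_2$. By the addition formula for $\sh$,
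\begin{align*}
\vf_b(\tau)={}&\frac mg\cdot\frac1{\tau^2}\left(\frac{\sh(\beta\tau)}{\sh(\om_2\tau)}-\frac{\beta}{\om_2}\right)
+\frac{\epsilon}{\tau}\left(\frac{\ch(\beta\tau)}{\sh(\om_2\tau)}-\frac1{\om_2\tau}\right)\\[4pt]
&+\frac{\sh(\beta\tau)}{\tau\sh(\om_2\tau)}\left(\frac{\ch(\epsilon\om_1\tau)}{\sh(\om_1\tau)}-\frac1{\om_1\tau}\right).
\end{align*}
The first term is $m$ times a fixed {\it real} integrable function, so it contributes $O(\Re m)$ to $B$. The second term is integrable and independent of $m$. For the third term use \eqref{elem} with $w=\om_1\tau$, so that $|w|^2/\Re w=g\tau/\Re m\le g\tau$. This term is then bounded by the fixed integrable function $C_0\,g\,|\sh(\beta\tau)|/\sh(\om_2\tau)$. Thus $B=O(\Re m)$. \hfill$\Box$

\end{document}
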